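\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathscr H}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf All even singular integral operators with mean zero are well behaved on a purely unrectifiable set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract:} For every $0<s<d$ we construct an $s$-dimensional Cantor set in $\R^d$, purely unrectifiable when $s$ is an integer, on which the singular integral operator with an even homogeneous H\"older kernel is bounded if and only if the kernel has mean zero. For any finite family of even mean-zero kernels, we also construct an Ahlfors--David regular Cantor set on which all the operators are bounded.
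\end{minipage}
\end{center}

\section{Introduction}

For an odd kernel, the $L^2(\mu)$ boundedness of a singular integral operator (SIO) can force $\mu$ to be rectifiable. The model case is the David--Semmes question \cite{DS} for the Riesz transform of an Ahlfors--David regular measure. It was answered in dimension one in \cite{MMV} and in co-dimension one in \cite{NToV}, and a solution in the remaining dimensions has been announced in \cite{OA}. Other odd kernels can be bounded on purely unrectifiable sets \cite{Hu,JN,MP}, and kernels have also been designed to fit given self-similar sets \cite{Da,Ch}.

The work closest to this note is that of Jaye and Vempati \cite{JV} on \emph{even} kernels. For $d\geq3$ they built a purely unrectifiable set of dimension $d-2$ and zero lower density, on which the potential of an even mean-zero kernel $\Omega(x/|x|)|x|^{2-d}$ is bounded exactly when
\begin{equation}\label{moment}
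\int_{\mathbb S^{d-1}}\xi_i\xi_j\,\Omega(\xi)\,d\sigma(\xi)=0\quad\text{for all }i,j.
\end{equation}
Our aim is to remove the condition \eqref{moment} and the restriction on the dimension and, for finitely many kernels at a time, to make the set Ahlfors--David regular.

We fix $d\geq2$ and a real number $0<s<d$. Balls are closed, and $\sigma$ is surface measure on the unit sphere. A measure $\mu$ has \emph{$s$-growth} if $\mu(B(x,r))\leq Cr^s$ for all balls. It is \emph{$s$-dimensional} if, in addition, $\mu\neq0$ and $\HH^s(\supp\mu)<\infty$. It is \emph{$s$-AD regular} if it has $s$-growth and $\mu(B(x,r))\geq cr^s$ for $x\in\supp\mu$ and $0<r<\operatorname{diam}(\supp\mu)$. For integer $s$, a set is \emph{purely unrectifiable} if it meets every Lipschitz image of $\R^s$ in an $\HH^s$-null set.

Everywhere below, $\Omega$ is a real, even, H\"older continuous function on $\mathbb S^{d-1}$, not necessarily of mean zero. Put
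$$K(x)=K_\Omega(x)=\frac{\Omega(x/|x|)}{|x|^s},\qquad T_\eps(f\mu)(x)=\int_{|x-y|>\eps}K(x-y)f(y)\,d\mu(y).$$
The SIO is \emph{bounded in $L^2(\mu)$} if the operators $f\mapsto T_\eps(f\mu)$ are bounded there uniformly in $\eps>0$. The \emph{potential} is the function $T\mu=K*\mu$ on $\R^d\setminus\supp\mu$.

Our first result provides one set that serves for all kernels.

\begin{thm}\label{universal}
There is an $s$-dimensional probability measure $\mu$ whose support $E$ is compact, totally disconnected, and purely unrectifiable if $s$ is an integer, such that for every $\Omega$ the following are equivalent:
\begin{itemize}
\item[(i)] $\int_{\mathbb S^{d-1}}\Omega\,d\sigma=0$;
\item[(ii)] the potential associated to $\Omega$ belongs to $L^\infty(\R^d\setminus E)$;
\item[(iii)] the SIO associated to $\Omega$ is bounded in $L^2(\mu)$.
\end{itemize}
Moreover, if $\Omega\not\equiv0$, then at no point $x\in E$ does $T_\eps\mu(x)$ have a finite limit as $\eps\to0$.
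\end{thm}

Thus \eqref{moment} is a feature of the particular set in \cite{JV}. Our second result applies to a class wider than the mean-zero kernels. Call $\Omega$ \emph{indefinite} if the energy
$$I_\Omega(f)=\iint K(x-y)f(x)f(y)\,dx\,dy$$
takes both positive and negative values on \emph{non-negative} bounded functions $f$ of compact support. Every non-zero $\Omega$ of mean zero is indefinite (Lemma \ref{indef}).

\begin{thm}\label{regular}
Let $\V\neq\{0\}$ be a finite-dimensional space of even H\"older functions whose non-zero elements are indefinite; for instance, any such space of mean-zero functions. There is an $s$-AD regular probability measure $\mu$ whose support $E$ is compact, totally disconnected, and purely unrectifiable if $s$ is an integer, such that (ii) and (iii) hold for every $\Omega\in\V$. If $\Omega\in\V\setminus\{0\}$, then at no point $x\in E$ does $T_\eps\mu(x)$ have a finite limit as $\eps\to0$.
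\end{thm}

So the analogue of the David--Semmes question has a negative answer for every even mean-zero kernel, in every dimension and co-dimension. For an example, let $\V$ be the spherical harmonics of degree two, no non-zero member of which satisfies \eqref{moment}. We obtain an AD regular Cantor set on which all the kernels $x_ix_j|x|^{-s-2}-d^{-1}\delta_{ij}|x|^{-s}$ are bounded.

The last result shows that there is little room for improvement.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(a)] If $\Omega$ is not indefinite, then for one choice of the sign and every $c>0$, the SIO associated to $\Omega\pm c$ is unbounded in $L^2(\mu)$ for every $s$-dimensional measure $\mu$.
\item[(b)] Let $d=2$, $s=1$ and $\Omega\not\equiv0$. The SIO is bounded in $L^2(\mu)$ for some $1$-dimensional measure $\mu$ with purely unrectifiable support if and only if $\Omega$ changes sign. In that case $\mu$ can be taken AD regular.
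\item[(c)] If $s<d-1$, no compactly supported $s$-AD regular measure $\mu\ne0$ has a bounded potential for every $\Omega$ of mean zero.
\end{itemize}
\end{thm}

Indefiniteness is an open condition in the uniform norm. By Theorem \ref{regular} and part (a), the indefinite kernels therefore form exactly the interior of the class of even kernels that are bounded on some $s$-dimensional measure. We treat the boundary of that class only in the setting of part (b).

The scheme of iterating a discretized reflectionless measure comes from Jaye and Nazarov \cite{JN}, and was used in \cite{MP,JV}. We replace the solid balls of those papers by equilibrium measures of $(\lfloor s\rfloor+1)$-dimensional ellipsoids. The potential of such a measure is constant on its support, though usually not zero, and we make the constants cancel \emph{between different generations}. The constancy rests on a classical one-dimensional identity \cite{PS}, and formulas of this kind are known in the theory of anisotropic Riesz energies \cite{CS,FM,MRST}. For Theorem \ref{regular} we choose the children of each ball so as to push the accumulated potential back towards zero. This rule is modelled on Blackwell's approachability strategy \cite{Bl}. A related steering argument, which selects points in a fixed Cantor set, appears in \cite{CDMV}.

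\section{The reflectionless property}

For $0<\alpha\leq1$, let $\|\Omega\|_\alpha$ be the sum of $\|\Omega\|_\infty$ and the $\alpha$-H\"older seminorm of $\Omega$. Then $\|\Omega\|_\beta\leq2\|\Omega\|_\alpha$ for $\beta\leq\alpha$, and
\begin{equation}\label{smooth}
|K(z)-K(z')|\leq C\|\Omega\|_\alpha\frac{|z-z'|^\alpha}{|z|^{s+\alpha}}\quad\text{if }|z-z'|\leq|z|/2.
\end{equation}
If a finite measure $\rho$ has $t$-growth for some $t>s$, then $\int_{B(x,u)}|x-y|^{-s}d\rho(y)\leq Cu^{t-s}$. Hence $K*\rho$ is continuous on all of $\R^d$.

Set $k=\lfloor s\rfloor+1$, so that $k-1\leq s<k\leq d$. Let $\A$ be the set of linear maps $A:\R^k\to\R^d$ with $|y|/8\leq|Ay|\leq|y|/2$ for all $y$. Let $\rho_A$ be the image under $A$ of the probability measure
$$c_{k,s}(1-|y|^2)^{(s-k)/2}\chi_{\{|y|<1\}}\,dy\quad\text{on }\R^k.$$
It is supported in $B(0,1/2)$. Since $0<(k-s)/2\leq1/2$, integration in the distance to the unit sphere gives
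\begin{equation}\label{rhogrowth}
\rho_A(B(x,r))\leq Lr^{(k+s)/2},\qquad L=L(k,s).
\end{equation}

\begin{lem}[The Reflectionless Property]\label{refl}
There is $c_0=c_0(k,s)>0$ such that, for all $\Omega$ and $A\in\A$,
$$K*\rho_A(z)=\Phi_\Omega(A):=c_0\int_{\mathbb S^{k-1}}K(A\omega)\,d\sigma(\omega)\quad\text{for every }z\in\supp\rho_A.$$
(For $k=1$, $\sigma$ is counting measure on $\{-1,1\}$.)
\end{lem}

\begin{proof}
By continuity we may take $z=Ax$ with $|x|<1$. Put $\gamma=s-k+1\in[0,1)$, and write $y=x+u\omega$ with $u\in\R$ and $|\omega|=1$. Then $1-|y|^2=(u+a)(b-u)$ for some $a,b>0$ depending on $x$ and $\omega$. As $K$ is even and homogeneous,
$$K*\rho_A(z)=\frac{c_{k,s}}2\int_{\mathbb S^{k-1}}K(A\omega)J(\omega)\,d\sigma(\omega),$$
where
$$J(\omega)=\int_{-a}^b|u|^{-\gamma}\bigl[(u+a)(b-u)\bigr]^{(\gamma-1)/2}du.$$
Consider $F(\zeta)=\zeta^{-\gamma}(\zeta+a)^{(\gamma-1)/2}(\zeta-b)^{(\gamma-1)/2}$ in the upper half-plane, with principal branches. Its boundary values are real outside $[-a,b]$. On both $(-a,0)$ and $(0,b)$ we have $\operatorname{Im}F=-\cos(\pi\gamma/2)|F|$. The singularities are integrable, and $F(\zeta)\sim1/\zeta$ at infinity. Cauchy's theorem on large half-discs gives $J(\omega)=\pi/\cos(\pi\gamma/2)$, whatever the values of $a$ and $b$.
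\end{proof}

\begin{lem}\label{inject}
If $\Phi_\Omega(A)=0$ for all $A\in\A$, then $\Omega\equiv0$.
\end{lem}

\begin{proof}
Let $\iota:\R^k\to\R^d$ be a linear isometry. If $H$ is a symmetric matrix close to $16\,\mathrm{Id}$, then $\iota H^{-1/2}\in\A$. A change of variables and polar coordinates give
$$\int_{\R^k}K(\iota y)e^{-Hy\cdot y}\,dy=c\,(\det H)^{-1/2}\,\Phi_\Omega(\iota H^{-1/2})=0.$$
Differentiating in $H$, we find that all even moments of $K(\iota y)e^{-16|y|^2}$ vanish. The odd moments vanish by symmetry. The Fourier transform of this function is entire, so it is zero. Thus $K\circ\iota=0$ for every $\iota$.
\end{proof}

For Theorem \ref{regular} a one-sided version of the reflectionless property is enough. Part (b) below is a continuous form of the familiar fact that a graph of large average degree has a subgraph of large minimum degree.

\begin{lem}\label{indef}
(a) If $\Omega\not\equiv0$ has mean zero, then it is indefinite.

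(b) If $\Omega$ is indefinite, there are $c>0$ and a probability measure $\rho$ with bounded density, supported in $B(0,1/2)$, such that $K*\rho\leq-c$ on $\supp\rho$.
\end{lem}

\begin{proof}
(a) Suppose not. Changing the sign of $\Omega$ if necessary, we have $I_\Omega(f)\geq0$ for all bounded compactly supported $f\geq0$. Let $g(x)=e^{-|x|^2}$ and $h\in C_c(\R^d)$. By dominated convergence, $I_\Omega(g+\tau h)\geq0$ for small $|\tau|$. Also $I_\Omega(g)=\int K\cdot(g*g)=0$, because $g*g$ is radial. The term linear in $\tau$ must therefore vanish, that is, $\int h\cdot(K*g)=0$. So $K*g=0$. Since $\widehat g$ has no zeros, $K=0$, a contradiction.

(b) Take a bounded $f\geq0$, supported in a ball $B$, and $\lambda>0$ with $I_\Omega(f)+\lambda\int f<0$. Convolution with $K$ is compact on $L^2(B)$. Hence $I_\Omega(g)+\lambda\int g$ attains its minimum on the weakly compact set $\{0\leq g\leq f\}$, at some $g\neq0$. Comparing $g$ with $g-\tau g\chi_F$ and letting $\tau\downarrow0$, we get
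$$\int_Fg\,(2K*g+\lambda)\leq0\quad\text{for every Borel set }F.$$
By continuity, $K*g\leq-\lambda/2$ on the support of the measure $g\,dx$. It remains to normalize and dilate this measure.
\end{proof}

\section{Construction of the sets and the associated measures}

\subsection{Patterns}

Fix $t>s$ and $\Lambda\geq1$. A \emph{pattern} is a set $X\subset B(0,3/4)$ of $N\geq2$ points such that
$$\#\{q\in X:0<|p-q|\leq r\}\leq\Lambda Nr^t\quad\text{for all }p\in X,\ r>0.$$
We write $P\lesssim Q$ for $P\leq CQ$, where $C$ may depend on $d,s,t,\Lambda$ and the H\"older exponent $\alpha$, but never on $N$. Distinct points of a pattern are at least $(\Lambda N)^{-1/t}$ apart, and
\begin{equation}\label{patsum}
\frac1N\sum_{q\in X,\ 0<|p-q|\leq r}|p-q|^{-s}\lesssim r^{t-s}\qquad(p\in X).
\end{equation}
For $p\in X$ put
$$U_X\Omega(p)=\frac1N\sum_{q\in X\setminus\{p\}}K(p-q),\qquad\text{so that }|U_X\Omega(p)|\lesssim\|\Omega\|_\infty.$$

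\begin{lem}\label{discrete}
Given $t>s$ and $L$, there is $\Lambda=\Lambda(d,t,L)$ with the following property. Let $\rho$ be a probability measure on $B(0,1/2)$ with $\rho(B(x,r))\leq Lr^t$ for all balls, and let $\alpha\in(0,1]$ and $\eta>0$. For every sufficiently large $N$ there is a pattern $X$ of $N$ points such that each $p\in X$ has a companion $p'\in\supp\rho$ with
$$|U_X\Omega(p)-K*\rho(p')|\leq\eta\|\Omega\|_\alpha\quad\text{for all }\Omega.$$
\end{lem}

\begin{proof}
Let $\ell$ be the largest integer power of $2$ with $L(\sqrt d\,\ell)^t<1/N$. List the half-open dyadic cubes of side $\ell$ and positive $\rho$-measure as $P_1,P_2,\dots$, in such a way that those inside any larger dyadic cube are consecutive. Put $a_i=\rho(P_1\cup\dots\cup P_i)$ and $a_0=0$. Select $P_i$ if $(a_{i-1},a_i]$ contains a multiple of $1/N$. Since $\rho(P_i)<1/N$, exactly $N$ cubes are selected. Let $X$ be the set of their centres, and let $\nu_N$ be normalized counting measure on $X$. Each $p\in X$ is within $\sqrt d\,\ell$ of a point $p'\in\supp\rho$, so $X\subset B(0,3/4)$ for large $N$.

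By the choice of the ordering, $|\nu_N(P)-\rho(P)|\leq1/N$ for every dyadic cube $P$ of side at least $\ell$. Thus $\nu_N\to\rho$ weakly. Also $1/N\leq L(2\sqrt d\,\ell)^t$, so $\nu_N(B(p,r))\leq C(d,t,L)r^t$ for $r\geq\ell$. As the points of $X$ are $\ell$-separated, $X$ is a pattern for a suitable $\Lambda(d,t,L)$.

Let $\psi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put $K^u(z)=K(z)\psi(|z|/u)$. By \eqref{patsum} and the growth of $\rho$, replacing $K$ by $K^u$ changes $U_X\Omega(p)$ and $K*\rho(p')$ by at most $Cu^{t-s}\|\Omega\|_\infty$, with $C$ independent of $N$. Fix $u$ with $Cu^{t-s}<\eta/3$. The functions $K^u(p-\cdot)$ with $|p|\leq1$ and $\|\Omega\|_\alpha\leq1$ are uniformly bounded and uniformly equicontinuous. Consequently $K^u*\nu_N(p)-K^u*\rho(p')\to0$ uniformly in $p\in X$ and in such $\Omega$.
\end{proof}

\subsection{The set $E$ and the measure $\mu$}\label{general}

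Both theorems use the following construction. Take integers $N_n\geq2$ and densities $\theta_n\in(0,1]$ for $n\geq0$, with $\theta_0=1$ and $\theta_n=1$ for infinitely many $n$. Define $m_0=1$, $m_{n+1}=m_n/N_n$ and $r_n=(m_n/\theta_n)^{1/s}$. We require that
\begin{equation}\label{delta}
\delta_n:=\frac{r_{n+1}}{r_n}(\Lambda N_n)^{1/t}=\Bigl(\frac{\theta_n}{\theta_{n+1}}\Bigr)^{1/s}\Lambda^{1/t}N_n^{1/t-1/s}\leq\frac1{100}.
\end{equation}
Since $t>s$, we can make $\delta_n$ as small as we wish by enlarging $N_n$. Note that $r_{n+1}\leq r_n/100$.

Let $\D_0=\{B(0,1)\}$. Given the family $\D_n$, choose for each ball $Q=B(x_Q,r_n)\in\D_n$ a pattern $X_Q$ of $N_n$ points. The \emph{children} of $Q$ are the balls $B(x_Q+r_np,r_{n+1})$ with $p\in X_Q$, and $\D_{n+1}$ consists of all these children. They lie in $Q$, and their centres are at least $r_{n+1}/\delta_n\geq100r_{n+1}$ apart. By induction, distinct balls of $\D_n$ are at distance at least $98r_n$.

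Set $E=\bigcap_n\bigcup_{Q\in\D_n}Q$, a totally disconnected compact set. Let $\mu$ be the probability measure on $E$ with $\mu(Q)=m_n$ for $Q\in\D_n$. Let $\mu_n$ be the measure with mass $m_n$ at the centre of each ball of $\D_n$. We write $Q_n(x)$ for the ball of $\D_n$ containing $x$, and $W_n(x)=Q_n(x)\setminus Q_{n+1}(x)$, whenever these are defined. For $x\in E$,
\begin{equation}\label{gap}
E\cap B(x,r)=E\cap Q_n(x)\quad\text{if }2r_n\leq r\leq90r_n.
\end{equation}

The next comparison lemma involves only $\D_0,\dots,\D_n$, so it may be used while the construction is in progress.

\begin{lem}\label{compare}
Let $j<n$, and let $x,x'$ lie in the same ball of $\D_n$. Let $\nu,\nu'$ be probability measures that give mass $m_n$ to every ball of $\D_n$. Then:
\begin{itemize}
\item[(a)] $\int_{W_j(x)}|x-y|^{-s}\,d\nu(y)\lesssim1$.
\item[(b)] If $y,y'$ lie in one ball of $\D_n$ contained in $W_j(x)$, then
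$$|K(x-y)-K(x'-y')|\lesssim\|\Omega\|_\alpha\,\delta_j^\alpha\,2^{-\alpha(n-j)}|x-y|^{-s}.$$
\item[(c)] $\displaystyle\Bigl|\int_{W_j(x)}K(x-y)\,d\nu(y)-\int_{W_j(x)}K(x'-y)\,d\nu'(y)\Bigr|\lesssim\|\Omega\|_\alpha\,\delta_j^\alpha\,2^{-\alpha(n-j)}$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $x$ and $y$ lie in the children of $Q_j(x)$ given by the points $p\neq q$ of its pattern. Then
$$|x-y|\geq r_j|p-q|-2r_{j+1}\geq\tfrac12r_j|p-q|\geq\frac{r_{j+1}}{2\delta_j}.$$
Each child has $\nu$-measure $m_{j+1}=\theta_jr_j^s/N_j$, so (a) follows from \eqref{patsum}. In (b) we have $|(x-y)-(x'-y')|\leq4r_n\leq16\,\delta_j2^{-(n-j)}|x-y|$, and \eqref{smooth} applies. For (c), integrate (b) against $d\nu(y)\,d\nu'(y')/m_n$ for each ball of $\D_n$ in $W_j(x)$, add the results, and use (a).
\end{proof}

\begin{lem}\label{geometry}
The measure $\mu$ is $s$-dimensional, and $E$ is purely unrectifiable if $s$ is an integer. If $\theta_n=1$ and $N_n=N$ for all $n$, then $\mu$ is $s$-AD regular.
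\end{lem}

\begin{proof}
For $x\in E$ and $r_{n+1}\leq r<r_n$, Lemma \ref{compare}(a) gives
$$\mu(B(x,r))\leq m_{n+1}+r^s\int_{W_n(x)}|x-y|^{-s}d\mu(y)\lesssim r^s.$$
So $\mu$ has $s$-growth. The covers $\D_n$ with $\theta_n=1$ show that $\HH^s(E)\leq2^s$.

Let $s$ be an integer. At almost every point $x$ of a rectifiable subset of $E$, the ratio $\HH^s(E\cap B(x,r))/r^s$ has a positive finite limit as $r\to0$ \cite[Theorems 6.2 and 16.2]{Mat}. By \eqref{gap}, with $r=2r_n$ and $r=4r_n$, this happens at no point of $E$.

Finally, if $\theta_n=1$ and $N_n=N$, then for $x\in E$ and $2r_{n+1}\leq r<2r_n$ we have $\mu(B(x,r))\geq m_{n+1}=r_n^s/N\geq2^{-s}r^s/N$.
\end{proof}

For $x\in E$ define
$$b_n(x)=\int_{W_n(x)}K(x-y)\,d\mu(y),\qquad S_n(x)=\sum_{j<n}b_j(x).$$
By \eqref{gap},
\begin{equation}\label{trunc}
S_n(x)=T_\eps\mu(x)\quad\text{if }2r_n\leq\eps\leq90r_n.
\end{equation}
Let $Q=Q_n(x)$, and let $P=Q_{n+1}(x)$ correspond to $p\in X_Q$. By homogeneity, $\int_{W_n(x)}K(x_P-y)\,d\mu_{n+1}(y)=\theta_nU_{X_Q}\Omega(p)$. Lemma \ref{compare}(c) now yields
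\begin{equation}\label{increment}
|b_n(x)-\theta_nU_{X_Q}\Omega(p)|\lesssim\delta_n^\alpha\|\Omega\|_\alpha.
\end{equation}

\subsection{The choice of patterns for Theorem \ref{universal}}\label{choice1}

The idea is to follow each generation of density one by many generations of low density which cancel its contribution.

\begin{lem}\label{schedule}
There are $\theta_n\in(0,1]$ and $A_n\in\A$, $n\geq0$, with $\theta_0=1$, such that:
\begin{itemize}
\item[(a)] every non-empty relatively open subset of $\A$ contains $A_n$ for infinitely many $n$ with $\theta_n=1$;
\item[(b)] $\sup_n\bigl|\sum_{j<n}\theta_j\Phi_\Omega(A_j)\bigr|<\infty$ for every $\Omega$ of mean zero.
\end{itemize}
\end{lem}

\begin{proof}
Let $A^1,A^2,\dots$ visit every non-empty open subset of $\A$ infinitely often. The sequence $(\theta_n,A_n)$ will be a concatenation of finite blocks, the $l$-th of which begins with $(1,A^l)$. This ensures (a).

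Fix $l$. Consider the functions $\varphi(g)=\Phi_\Omega(gA^l)$ on the orthogonal group $O(d)$, where $\Omega$ has mean zero and $\|\Omega\|_{1/l}\leq1$. They are uniformly equicontinuous. Each has integral zero with respect to the Haar probability measure, since $\int K(gz)\,dg=0$ for $z\neq0$.

Choose a small neighbourhood $G_0$ of the identity $g_0$, of Haar measure $w_0\in(0,1)$, on which every $\varphi$ oscillates by at most $2^{-l}$. Up to a null set, split its complement into Borel sets $G_1,\dots,G_h$, of measures $w_i>0$, on each of which every $\varphi$ oscillates by at most $2^{-l}w_0$. Pick $g_i\in G_i$. Then $|\sum_{i=0}^hw_i\varphi(g_i)|\leq2^{1-l}w_0$. Hence, for $\Omega$ of mean zero,
\begin{equation}\label{block}
\Bigl|\Phi_\Omega(A^l)+\sum_{i=1}^h\frac{w_i}{w_0}\Phi_\Omega(g_iA^l)\Bigr|\leq2^{1-l}\|\Omega\|_{1/l}.
\end{equation}
Take an integer $J\geq1/w_0$. The $l$-th block consists of $(1,A^l)$ followed by $J$ rounds, each round being the list
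$$\Bigl(\frac{w_i}{Jw_0},\,g_iA^l\Bigr),\qquad i=1,\dots,h.$$
The densities in one round add up to at most $1$.

Let $\Omega\in C^\alpha$ have mean zero, and let $l\geq1/\alpha$. By \eqref{block}, the sum of $\theta_j\Phi_\Omega(A_j)$ over the $l$-th block is at most $2^{2-l}\|\Omega\|_\alpha$ in absolute value. Within the block, the partial sum at the end of any round is a convex combination of $\Phi_\Omega(A^l)$ and the full block sum. An incomplete round adds at most $\sup_\A|\Phi_\Omega|\leq C\|\Omega\|_\infty$. There are only finitely many blocks with $l<1/\alpha$, so (b) follows.
\end{proof}

Take these densities $\theta_n$, put $t=(k+s)/2$, and let $\Lambda$ be given by Lemma \ref{discrete} for the constant $L$ in \eqref{rhogrowth}. By Lemmas \ref{refl} and \ref{discrete}, we can choose $N_n$ so large that $\delta_n\leq2^{-n}/100$ and there is a pattern $X_n$ of $N_n$ points with
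$$|U_{X_n}\Omega(p)-\Phi_\Omega(A_n)|\leq2^{-n}\|\Omega\|_{1/(n+1)}\quad\text{for all }p\in X_n\text{ and all }\Omega.$$
Set $X_Q=X_n$ for every $Q\in\D_n$. The resulting measure depends on no kernel and on no H\"older exponent. For every $\alpha$ and $\Omega\in C^\alpha$, \eqref{increment} gives
\begin{equation}\label{main1}
|b_n(x)-\theta_n\Phi_\Omega(A_n)|\lesssim2^{-\alpha n}\|\Omega\|_\alpha\qquad(x\in E,\ n\geq0).
\end{equation}
For $n<1/\alpha$ this holds simply because both terms on the left are $O(\|\Omega\|_\infty)$.

\subsection{The choice of patterns for Theorem \ref{regular}}\label{choice2}

Now the number of children must stay fixed, so the errors in \eqref{increment} are no longer summable. We correct them as they arise.

Fix an inner product on $\V$, with norm $\|\cdot\|$, and an exponent $\alpha$ with $\V\subset C^\alpha$. Constants in this subsection may depend on $\V$. In particular $\|\Omega\|_\alpha\lesssim\|\Omega\|$ on $\V$. A measure supplied by Lemma \ref{indef}(b) for one kernel also works for all nearby kernels, with $c/2$ in place of $c$. By compactness of the unit sphere of $\V$, there are $\kappa>0$ and probability measures $\rho_1,\dots,\rho_h$ on $B(0,1/2)$, with bounded densities, such that every $\Omega\in\V$ has an index $i(\Omega)$ with
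$$K_\Omega*\rho_{i(\Omega)}\leq-4\kappa\|\Omega\|\quad\text{on }\supp\rho_{i(\Omega)}.$$
Apply Lemma \ref{discrete} with $t=d$. We obtain $\Lambda$ and, for every large $N$, patterns $X_1,\dots,X_h$ of $N$ points with
\begin{equation}\label{negative}
U_{X_{i(\Omega)}}\Omega(p)\leq-3\kappa\|\Omega\|\qquad(\Omega\in\V,\ p\in X_{i(\Omega)}).
\end{equation}
Take $\theta_n=1$ and $N_n=N$ for all $n$. Then $\delta_n=\delta=\Lambda^{1/d}N^{1/d-1/s}$, which is at most $1/100$ for large $N$.

Once $\D_n$ has been built, define $v_Q\in\V$ for $Q\in\D_n$ by
$$\langle v_Q,\Omega\rangle=\int_{\R^d\setminus Q}K_\Omega(x_Q-y)\,d\mu_n(y)\qquad(\Omega\in\V).$$
Let $P$ be the child of $Q$ given by $p\in X_Q$. In the integral defining $\langle v_P,\Omega\rangle$, the region $Q\setminus P$ contributes exactly $U_{X_Q}\Omega(p)$. To the regions $W_j(x_P)$, $j<n$, we apply Lemma \ref{compare}(c) with $x=x_P$, $x'=x_Q$, $\nu=\mu_{n+1}$ and $\nu'=\mu_n$. Summing in $j$,
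\begin{equation}\label{step}
|\langle v_P-v_Q,\Omega\rangle-U_{X_Q}\Omega(p)|\lesssim\delta^\alpha\|\Omega\|_\alpha.
\end{equation}
This is true whichever patterns are used in the other balls, and the constant is independent of $N$ and $n$.

Fix $N$ so large that the left-hand sides of \eqref{increment} and \eqref{step} are at most $\kappa\|\Omega\|$ for all $\Omega\in\V$. Then $\|v_P-v_Q\|\leq C_1$ for a constant $C_1>0$. Call $Q$ \emph{free} if $\|v_Q\|\leq C_1^2/\kappa$, and choose the patterns by the following rule.
\begin{itemize}
\item If $Q$ is not free, put $X_Q=X_{i(v_Q)}$.
\item If $Q$ is free, put $X_Q=X_i$, where $i\in\{1,\dots,h\}$ is congruent modulo $h$ to the number of free ancestors of $Q$.
\end{itemize}
If $Q$ is not free, then \eqref{negative} and \eqref{step} with $\Omega=v_Q$ give $\langle v_P-v_Q,v_Q\rangle\leq-2\kappa\|v_Q\|$ for every child $P$. Therefore
\begin{equation}\label{descent}
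\|v_P\|^2\leq\|v_Q\|^2-4\kappa\|v_Q\|+C_1^2\leq\|v_Q\|^2-3C_1^2.
\end{equation}
Since $v_{B(0,1)}=0$, induction shows that
\begin{equation}\label{main2}
\|v_Q\|\leq C_1^2/\kappa+C_1\quad\text{for all }Q\in\textstyle\bigcup_n\D_n.
\end{equation}

\section{The boundedness of the potential and of the operator}

All the boundedness assertions come from one criterion.

\begin{prop}\label{criterion}
Let $\mu$ be any measure constructed as in Section \ref{general}. The potential associated to $\Omega$ is bounded on $\R^d\setminus E$ if and only if
$$M:=\sup_n\sup_{x\in E}|S_n(x)|<\infty.$$
In that case the SIO is bounded in $L^2(\mu)$.
\end{prop}

Let us first check that $M$ is finite where we need it. In Theorem \ref{universal}, for $\Omega$ of mean zero, this follows from \eqref{main1} and Lemma \ref{schedule}(b). In Theorem \ref{regular}, Lemma \ref{compare}(c) with $\nu=\mu$ and $\nu'=\mu_n$ gives
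$$|S_n(x)-\langle v_{Q_n(x)},\Omega\rangle|\lesssim\|\Omega\|_\alpha\qquad(\Omega\in\V),$$
and we use \eqref{main2}.

\begin{proof}[Proof of Proposition \ref{criterion}]
Normalize so that $\|\Omega\|_\alpha\leq1$. Put
$$R_jf(x)=\int_{W_j(x)}K(x-y)f(y)\,d\mu(y),\qquad R_j^+f(x)=\int_{W_j(x)}\frac{|f(y)|}{|x-y|^s}\,d\mu(y).$$
On $E\times E$ the relation $y\in W_j(x)$ is symmetric. By Lemma \ref{compare}(a) and Schur's test, $R_j^+$ is bounded on $L^2(\mu)$ and on $L^\infty(\mu)$, uniformly in $j$. Each $R_j$ is self-adjoint, because $K$ is even. For $x\in E$ we have $T_\eps(f\mu)(x)=0$ if $\eps>2$, while
\begin{equation}\label{tree}
\Bigl|T_\eps(f\mu)(x)-\sum_{j<n}R_jf(x)\Bigr|\leq R_n^+f(x)\quad\text{if }2r_{n+1}<\eps\leq2r_n.
\end{equation}

\emph{The potential.} Suppose that $x\in E$, $z\notin E$ and $|z-x|\leq\eta\leq2\dist(z,E)$. By \eqref{smooth} and $s$-growth,
\begin{equation}\label{off}
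|T\mu(z)-T_{2\eta}\mu(x)|\lesssim\frac{\mu(B(x,2\eta))}{\eta^s}+\int_{|x-y|>2\eta}\frac{\eta^\alpha\,d\mu(y)}{|x-y|^{s+\alpha}}\lesssim1.
\end{equation}
Given $z$, let $x$ be a nearest point of $E$ and let $\eta=|z-x|$. Then \eqref{off}, and \eqref{tree} with $f=1$, give $|T\mu(z)|\lesssim M+1$. Conversely, given $x\in E$ and $n$, choose $z$ with $|z-x|=\eta=10r_n$. By \eqref{gap}, $\dist(z,E)\geq8r_n$. So \eqref{off} and \eqref{trunc} give $|S_n(x)|\lesssim|T\mu(z)|+1$.

\emph{The operator.} Assume $M<\infty$. We run the standard martingale proof of the $T(1)$ theorem (cf.\ \cite{NTV}), which is short for these sets. By \eqref{tree} it suffices to bound $R=\sum_{j<n}R_j$ uniformly in $n$. Split $R=R_{\leq i}+R_{>i}$ according to whether $j\leq i$ or $j>i$. Then $\|R1\|_\infty\leq M$ and $\|R_{>i}1\|_\infty\leq2M$.

Let $\EE_l$ be the conditional expectation with respect to $\D_l$. Put $\Delta_{-1}=\EE_0$ and $\Delta_l=\EE_{l+1}-\EE_l$ for $l\geq0$. For $l>j$, Lemma \ref{compare}(b) with $y'=y$ gives
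$$|R_jf-\EE_lR_jf|\lesssim2^{-\alpha(l-j)}R_j^+f.$$
Since $\Delta_l=\Delta_l(\mathrm{Id}-\EE_l)$, summation in $j$ shows that
\begin{equation}\label{ortho}
\|\Delta_lR_{\leq i}\|\lesssim2^{-\alpha(l-i)}\quad\text{for }l\geq i,\text{ on both }L^2(\mu)\text{ and }L^\infty(\mu).
\end{equation}
The function $\Delta_if$ is constant on each ball of $\D_{i+1}$, so
$$R\Delta_if=R_{\leq i}\Delta_if+\Delta_if\cdot R_{>i}1.$$
It follows that $\|\Delta_iR\Delta_if\|_2\lesssim(1+M)\|\Delta_if\|_2$. For $l>i$ it follows that
$$\Delta_lR\Delta_if=\Delta_if\cdot\Delta_l(R1)+\bigl[\Delta_lR_{\leq i}\Delta_if-\Delta_if\cdot\Delta_l(R_{\leq i}1)\bigr].$$
By \eqref{ortho}, the bracket has $L^2(\mu)$ norm $\lesssim2^{-\alpha(l-i)}\|\Delta_if\|_2$. Let $f$ and $g$ have finitely many non-zero martingale differences; such functions are dense. Using $\sum_{i<l}\Delta_if=\EE_lf$ and the Cauchy--Schwarz inequality, we obtain
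$$\Bigl|\sum_{i\leq l}\langle R\Delta_if,\Delta_lg\rangle\Bigr|\lesssim(1+M)\|f\|_2\|g\|_2+\Bigl(\sum_{l\geq0}\|\EE_lf\cdot\Delta_l(R1)\|_2^2\Bigr)^{1/2}\|g\|_2.$$
For $Q\in\D_l$ put $a_Q=\int_Q|\Delta_l(R1)|^2d\mu$. By orthogonality, every ball $P$ of the construction satisfies
$$\sum_{Q\subset P}a_Q\leq\int_P|R1|^2d\mu\leq M^2\mu(P).$$
The martingale Carleson embedding theorem therefore gives
$$\sum_{l\geq0}\|\EE_lf\cdot\Delta_l(R1)\|_2^2=\sum_Qa_Q\Bigl|\frac1{\mu(Q)}\int_Qf\,d\mu\Bigr|^2\leq4M^2\|f\|_2^2.$$
The terms with $i>l$ are handled by interchanging $f$ and $g$, as $R$ is self-adjoint. Hence $\|R\|_{L^2(\mu)\to L^2(\mu)}\lesssim1+M$.
\end{proof}

\subsection{Unboundedness when the mean is not zero}

Let $\mu$ be the measure of Section \ref{choice1}, and let $\Omega$ have average $a\neq0$. By \eqref{main1}, and Lemma \ref{schedule}(b) applied to $\Omega-a$,
$$S_n(x)=a\sum_{j<n}\theta_j\Phi_1(A_j)+O(1),$$
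uniformly in $n$ and $x\in E$. Here $\Phi_1$ corresponds to the constant function $1$ and is bounded below by a positive constant on $\A$. Since $\theta_j=1$ infinitely often, $\inf_E|S_n|\to\infty$. Thus (ii) fails by Proposition \ref{criterion}, and (iii) fails for $f=1$ by \eqref{trunc}. This establishes the equivalence in Theorem \ref{universal}.

\section{On the non-existence of principal values}

By \eqref{trunc}, $b_n(x)=T_{2r_{n+1}}\mu(x)-T_{2r_n}\mu(x)$. The following proposition therefore completes the proofs of Theorems \ref{universal} and \ref{regular}.

\begin{prop}
Let $\Omega\not\equiv0$. Let $\mu$ be the measure of Section \ref{choice1}, or else let $\mu$ be the measure of Section \ref{choice2} and $\Omega\in\V$. Then $\limsup_{n\to\infty}|b_n(x)|>0$ for every $x\in E$.
\end{prop}

\begin{proof}
Consider the first measure. By Lemma \ref{inject} and continuity, $|\Phi_\Omega|\geq c>0$ on a non-empty open subset of $\A$. Lemma \ref{schedule}(a) and \eqref{main1} give $\limsup_n|b_n(x)|\geq c$.

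For the second measure, \eqref{descent} shows that infinitely many of the balls $Q_n(x)$ are free. Along these balls the patterns $X_1,\dots,X_h$ are used cyclically, so $X_{Q_n(x)}=X_{i(\Omega)}$ for infinitely many $n$. For such $n$, \eqref{negative}, \eqref{increment} and the choice of $N$ give $b_n(x)\leq-2\kappa\|\Omega\|$.
\end{proof}

\section{On the sharpness of the results}

We finish by proving Theorem \ref{sharp}. Constants may now depend on $\mu$, and in parts (a) and (b) also on $\Omega$.

\begin{proof}[Proof of (a)]
Replacing $\Omega$ by $-\Omega$ if necessary, we may assume that $I_\Omega(f)\geq0$ for all bounded compactly supported $f\geq0$. Suppose that the SIO associated to $\Omega+c$ is bounded in $L^2(\mu)$, where $c>0$ and $\mu$ is $s$-dimensional. After restricting $\mu$ to a ball, we may assume that it is finite and compactly supported.

Let $\phi$ be a smooth even probability density on $B(0,1/4)$, and put $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$. By \eqref{smooth},
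$$\bigl|K*\phi_\eps*\phi_\eps(z)-K(z)\chi_{\{|z|>\eps\}}\bigr|\leq C\eps^\alpha(\eps+|z|)^{-s-\alpha}.$$
Together with $s$-growth, this gives
$$\iint_{|x-y|>\eps}K(x-y)\,d\mu(x)\,d\mu(y)\geq I_\Omega(\mu*\phi_\eps)-C\geq-C.$$
The corresponding integral for $\Omega+c$ is bounded above uniformly in $\eps$. Subtracting, and noting that $\mu$ has no atoms, we get $\iint|x-y|^{-s}d\mu(x)\,d\mu(y)<\infty$. But a set of finite $\HH^s$ measure has zero $s$-capacity \cite[Theorem 8.7]{Mat}, so it carries no non-zero measure of finite $s$-energy.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $\Omega$ changes sign. Choose coordinates so that $\Omega(e_1)>0$. Then $K(z)\geq c/|z|$ on a double cone $\{|z_2|\leq\beta|z_1|\}$. Let $f=\tau^{-1}\chi_{[0,1]\times[0,\tau]}$. Pairs with $|x_1-y_1|\geq\tau/\beta$ contribute at least $c'\log(1/\tau)-C$ to $I_\Omega(f)$, and the other pairs contribute $O(1)$. So $I_\Omega(f)>0$ for small $\tau$. The same argument applies to $-\Omega$. Hence $\Omega$ is indefinite, and we may use Theorem \ref{regular} with $\V=\R\Omega$.

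Conversely, suppose that $\Omega\geq0$, say, and that the SIO is bounded in $L^2(\mu)$ for a $1$-dimensional $\mu$. On some open double cone $\Gamma$ we have $K(z)\geq c/|z|$. By monotone convergence, $\int_{x+\Gamma}|x-y|^{-1}d\mu(y)<\infty$ for $\mu$-almost every $x$. At such points $\mu((x+\Gamma)\cap B(x,r))=o(r)$.

The growth condition gives $\mu=w\,\HH^1|_{\supp\mu}$ for some density $w$. Choose $\tau>0$ so that $F=\{x\in\supp\mu:w(x)>\tau\}$ has positive length. Then
$$\HH^1(F\cap(x+\Gamma)\cap B(x,r))=o(r)\quad\text{for almost every }x\in F.$$
For a purely unrectifiable set of finite length, the upper density in a fixed double cone is positive almost everywhere \cite[Corollary 15.16]{Mat}. So $\supp\mu$ is not purely unrectifiable.
\end{proof}

\begin{proof}[Proof of (c)]
Suppose that $\mu$ is such a measure, with support $E$, and fix $0<\alpha<\min(1,d-1-s)$. By the Banach--Steinhaus theorem, $|K_\Omega*\mu(z)|\leq C\|\Omega\|_\alpha$ for all $z\notin E$ and all even $\Omega\in C^\alpha$ of mean zero.

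Let $x\in E$ have the largest first coordinate, and put $z=x+2^{-n}e_1$ with $n$ large. Then $\dist(z,E)=2^{-n}$, and AD regularity gives $\int|z-y|^{-s}d\mu(y)\geq cn$. The set $E$ meets $O(n)$ dyadic annuli centred at $z$. For $0<\tau<1$, its part in an annulus of radius $r$ is covered by $O(\tau^{-s})$ balls of radius $\tau r$. Hence the $\tau$-neighbourhood in $\mathbb S^{d-1}$ of
$$Z=\{\pm(z-y)/|z-y|:y\in E\}$$
has measure at most $Cn\tau^{d-1-s}$. This is at most half the measure of the sphere if $\tau=(c_1/n)^{1/(d-1-s)}$ with $c_1$ small.

The even function $\Omega_0=\min(1,\dist(\cdot,Z)/\tau)$ vanishes on $Z$, has average $a\in[1/2,1]$, and satisfies $\|\Omega_0\|_\alpha\leq C\tau^{-\alpha}$. Taking $\Omega=a-\Omega_0$, we arrive at
$$cn/2\leq K_\Omega*\mu(z)\leq C\tau^{-\alpha}\leq C'n^{\alpha/(d-1-s)},$$
which is false for large $n$.
\end{proof}

\end{document}
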